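\documentclass[11pt]{article}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}

\begin{document}
\title{Bourgain-Brezis Inequalities on Mixed-Norm Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.\,
We study the Riesz potential from $L^{\vec p}$ to $L^{\vec q}$ on vector fields which satisfy a differential constraint. For every affinely invariant constraint, such as those satisfied by closed forms, divergence-free fields and symmetric gradients, we find all admissible indices with $1<q_i<\infty$. The answer depends on the constraint through a single integer. For general constraints of constant rank, we identify the necessary and sufficient condition which replaces Van Schaftingen's cocanceling condition. When it fails, the range of indices can be governed by Fourier restriction. We also characterize the mixed-norm Sobolev inequality for all indices in $[1,\infty]$.

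\textbf{Keywords}.\,\,
Riesz potentials; mixed norms; Bourgain-Brezis inequalities; cocanceling operators; Sobolev inequality.

\section{Introduction and The Main Results}

For $0<\alpha<N$, the Riesz potential $I_\alpha$ on $\bbR^N$ is the Fourier multiplier with symbol $|\zeta|^{-\alpha}$. Given $\vec p=(p_1,\ldots,p_N)$ with $1\le p_i\le\infty$, the mixed norm of a function $f(z_1,\ldots,z_N)$ is
\[
 \|f\|_{L^{\vec p}}=\Big\|\cdots\|f\|_{L^{p_1}_{z_1}}\cdots\Big\|_{L^{p_N}_{z_N}}.
\]
Norms on products of higher-dimensional spaces are obtained by repeating indices. If $I_\alpha$ maps $L^{\vec p}$ to $L^{\vec q}$, then
\begin{equation}\label{eq:homo}
 p_i\le q_i \quad (1\le i\le N)\qquad\text{and}\qquad
 \alpha=\sum_{i=1}^N\Big(\frac1{p_i}-\frac1{q_i}\Big).
\end{equation}
Sufficient conditions were found by Benedek and Panzone \cite{BP} in 1961 and by Adams and Bagby \cite{AB} in 1974. Chen and Sun \cite{CS} determined the whole range.

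To state the cases of their theorem which we need, we attach some data to a pair $(\vec p,\vec q)$ satisfying (\ref{eq:homo}). Set $p_0=\infty$ and
\begin{align*}
 J&=\{i:\,p_i<q_i\},\qquad c=\max J,\\
 b&=\max\big(\{0\}\cup\{1\le i\le c:\, p_i>q_c \text{ or } 1<p_i<q_i\}\big),\\
 S&=\{i>b:\,p_i=1\}.
\end{align*}
We also consider the condition
\begin{equation}\label{eq:trace}
 \text{there is some $i\le c$ with $p_i<q_i<\infty$ and $q_n\ge p_c$ for all $i\le n\le c$}.
\end{equation}

\begin{Proposition}[Chen and Sun \cite{CS}]\label{prop:CS}
Suppose that $1\le p_i,q_i\le\infty$ satisfy (\ref{eq:homo}).
\begin{enumerate}
\item[(i)] If $1<q_i<\infty$ for all $i$, then $I_\alpha$ maps $L^{\vec p}$ to $L^{\vec q}$ if and only if $p_b\le q_c$.
\item[(ii)] If $1<p_N<q_N$ and (\ref{eq:trace}) holds, then $I_\alpha$ maps $L^{\vec p}$ to $L^{\vec q}$.
\end{enumerate}
\end{Proposition}

In applications, $I_\alpha$ usually acts on a gradient, a vorticity or a strain, and these satisfy differential constraints. Let $E$ be a finite-dimensional complex Hilbert space, let $L(\zeta)$ be a matrix acting on $E$ whose entries are homogeneous polynomials of degree $m$, and let $D=-i\partial$. The inequality of interest is
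\begin{equation}\label{eq:main}
 \|I_\alpha f\|_{L^{\vec q}}\lesssim\|f\|_{L^{\vec p}}
 \quad\text{for all $f\in\mathscr S(\bbR^N;E)$ with $L(D)f=0$}.
\end{equation}

For ordinary Lebesgue spaces, a constraint can restore the endpoint $p=1$. For gradients this goes back to Gagliardo and Nirenberg, and for symmetric gradients to Strauss \cite{Strauss}. Bourgain and Brezis \cite{BB} discovered it for divergence-free fields, and Lanzani and Stein \cite{LS} treated differential forms. In 2013, Van Schaftingen \cite{VS} showed that the relevant condition is that $L$ be \emph{cocanceling}, i.e., $\bigcap_\zeta\ker L(\zeta)=\{0\}$. His theorem has since been extended to Lorentz and Besov targets \cite{HS,Sto1}, to rearrangement invariant norms \cite{BCS}, and to anisotropic dilations \cite{Sto3}. In these works the norm of $f$ is rearrangement invariant.

For mixed norms, Proposition~\ref{prop:CS} leaves a large family of forbidden indices. The counterexamples concentrate on sets of positive dimension, which a cocanceling constraint may well allow. This leads to the question of which forbidden indices a given constraint restores.

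We call $L$ \emph{affinely invariant} if $\ker L(\zeta)\ne\{0\}$ and there is an irreducible rational representation $\pi$ of $GL(N,\bbC)$ on $E$ such that
\[
 \ker L(g\zeta)=\pi(g)\ker L(\zeta),\qquad g\in GL(N,\bbR),\quad \zeta\in\bbR^N\setminus\{0\}.
\]
Its \emph{index} is the largest dimension of a subspace $U\subset\bbR^N$ with $\bigcap_{\zeta\in U}\ker L(\zeta)\ne\{0\}$. The compatibility conditions for $\nabla^lu$ and for $\nabla u+(\nabla u)^{t}$ have index $1$. Closed $k$-forms have index $k$, so divergence-free fields have index $N-1$. The empty constraint $L=0$ has index $N$.

Our first theorem answers the question for all these constraints.

\begin{Theorem}\label{thm:main}
Let $L$ be affinely invariant of index $k$. Suppose that $0<\alpha<N$, $1\le p_i\le\infty$ and $1<q_i<\infty$ for $1\le i\le N$. Then (\ref{eq:main}) is true if and only if (\ref{eq:homo}) holds together with one of the following conditions,
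\begin{enumerate}
\item[(C1)] $p_b\le q_c$,
\item[(C2)] $\#S\ge k$ and $\#J\ge k+1$.
\end{enumerate}
\end{Theorem}

For $k=N$, (C2) is void and the statement is Proposition~\ref{prop:CS}(i). For divergence-free fields on $\bbR^3$, (C2) says that $\vec p=(p,1,1)$ and $p_i<q_i$ for all $i$. The Bourgain-Brezis inequality belongs to the case $p=1$. For $\vec p=(p,p,1)$ with $p>1$, the same constraint gives no improvement at all.

The theorem yields the Korn-Sobolev and the Hodge-Sobolev inequalities with mixed norms.

\begin{Corollary}\label{co:Hodge}
Suppose that $1\le p_i<\infty$ and $1<q_i<\infty$ satisfy (\ref{eq:homo}) with $\alpha=1$.
\begin{enumerate}
\item[(i)] For Schwartz vector fields, $\|u\|_{L^{\vec q}}\lesssim\|\nabla u+(\nabla u)^t\|_{L^{\vec p}}$.
\item[(ii)] Let $1\le n\le N-1$. The inequality $\|u\|_{L^{\vec q}}\lesssim\|\mathrm du\|_{L^{\vec p}}+\|\mathrm d^*u\|_{L^{\vec p}}$ is true for Schwartz $n$-forms if and only if (C1) or (C2) holds with $k=1+\max\{n,N-n\}$.
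\end{enumerate}
\end{Corollary}

Next we drop the invariance. We say that $L$ has \emph{constant rank} if the rank of $L(\zeta)$ is the same for all $\zeta\ne0$. For $0\le b<N$, write $z=(x,y)$ and $\zeta=(\xi,\tau)$ in $\bbR^b\times\bbR^{N-b}$, and expand $L(\xi,\tau)=\sum_\kappa L_\kappa(\xi)\tau^\kappa$. We call $L$ \emph{$b$-cocanceling} if
\[
 \bigcap_{\tau\in\bbR^{N-b}}\ker L(\xi,\tau)=\bigcap_\kappa\ker L_\kappa(\xi)=\{0\}
 \qquad\text{for every }\xi\in\bbR^b\setminus\{0\}.
\]
For $b=0$ this is understood as the cocanceling condition.

\begin{Theorem}\label{thm:cancel}
Let $L$ have constant rank and $0\le b<N$. Suppose that $1\le p_i<\infty$ for $1\le i\le N$, $p_b>1$ and $p_{b+1}=\ldots=p_N=1$. Then (\ref{eq:main}) is true for every $\vec q$ with $p_i<q_i<\infty$, $1\le i\le N$, and $\alpha$ given by (\ref{eq:homo}), if and only if $L$ is $b$-cocanceling.
\end{Theorem}

When $b\ge1$, the condition may fail only on a proper subvariety of $\bbR^b$, a situation with no counterpart for ordinary norms. The next theorem reduces (\ref{eq:main}) to an estimate at one frequency scale. Denote
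\[
 X=L^{(p_1,\ldots,p_b)},\qquad Y=L^{(q_1,\ldots,q_b)},\qquad
 [h]=\sum_\kappa\|L_\kappa(D)h\|_X,
\]
and let $\mathscr A$ consist of all $h\in\mathscr S(\bbR^b;E)$ with spectrum in $\{1/2\le\max_i|\xi_i|\le2\}$.

\begin{Theorem}\label{thm:scale}
Let $L$ have constant rank and $1\le b<N$. Suppose that (\ref{eq:homo}) holds with $p_i<q_i<\infty$ for all $i$, $1<p_i\le p_b$ for $1\le i\le b$, $p_b\ge2$, $p_i=1$ for $i>b$, and $q_N<p_b$. Define $\theta$ by $1/q_N=(1-\theta)/p_b+\theta$. Then (\ref{eq:main}) is true if and only if
\begin{equation}\label{eq:scale}
 \|h\|_Y\lesssim\|h\|_X^{1-\theta}[h]^\theta,\qquad h\in\mathscr A.
\end{equation}
\end{Theorem}

In Example~\ref{ex:cone} we give a second order constraint for which the resulting threshold is the Strichartz exponent of the light cone.

Finally we consider scalar Sobolev inequalities, where we allow all indices.

\begin{Theorem}\label{thm:Sobolev}
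Let $1\le p_i,q_i\le\infty$, and let $u$ range over $C_c^\infty(\bbR^N)$.
\begin{enumerate}
\item[(i)] Let $l_1,\ldots,l_N$ be positive integers and $\kappa$ be a multi-index. Suppose that $p_i\le q_i$ for all $i$ and $\sum_i(\kappa_i+1/p_i-1/q_i)/l_i=1$. If $p_N=1<q_N$ and $p_i<q_i$ for some $i<N$, then
\[
 \|\partial^\kappa u\|_{L^{\vec q}}\lesssim\sum_{i=1}^N\|\partial_i^{l_i}u\|_{L^{\vec p}}.
\]
\item[(ii)] Let $l$ be a positive integer. Then $\|u\|_{L^{\vec q}}\lesssim\|\nabla^lu\|_{L^{\vec p}}$ if and only if (\ref{eq:homo}) holds with $\alpha=l$, and either $p_c=1$ or (\ref{eq:trace}) holds.
\end{enumerate}
\end{Theorem}

The embedding theorem of Besov, Il'in and Nikol'skii \cite[\S10]{BIN} covers the cases $1<p_N<q_N<\infty$ and $(p_N,q_N)=(1,\infty)$. The point of (i) is the case $p_N=1<q_N<\infty$. For $\vec p=(1,\ldots,1)$ and an ordinary Lebesgue target, it is due to Kolyada \cite{Kol1}. We refer to \cite{BV,JC,Kol2} for other Sobolev type inequalities with mixed norms. For general affinely invariant constraints, we do not settle the cases where some $q_i$ equals $1$ or $\infty$.

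The proof of Theorem~\ref{thm:main} rests on a packing estimate for families of dyadic cubes, with a loss which is logarithmic in the overlap of their projections. We obtain it by restricting the constraint to suitable planes. On each plane we estimate $f$ by the part of its mass which is not concentrated at one point.

The rest of the paper has four sections. In Section 2, we show that a packing estimate implies a mixed-norm estimate. In Section 3, we estimate solutions of general constraints. In Section 4, we prove the packing estimate for affinely invariant constraints. Section 5 contains the counterexamples and the proofs of the main results.

\textbf{Notations}.
The symbols $A\lesssim B$ and $A\approx B$ stand for $A\le CB$ and $A\lesssim B\lesssim A$, respectively, and $p'$ is the conjugate index of $p$. The standard basis of $\bbR^N$ is $e_1,\ldots,e_N$. We set $d=N-b$ and $y=(y_{b+1},\ldots,y_N)$. For functions of $y$, the norms $L^{\vec p}$ and $L^{\vec q}$ involve only the indices $i>b$. If $b=0$, then $X=Y=\bbC$.

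We fix positive integers $a_1,\ldots,a_N$. They differ from $1$ only in the application to Theorem~\ref{thm:Sobolev}(i). On any coordinate subspace, let $\delta_tz=(t^{a_i}z_i)_i$ and $\varrho(z)=\max_i|z_i|^{1/a_i}$. Balls are closed balls for the metric $\varrho(z-z')$. For a ball or a cube $B$, $tB$ is the concentric one with $t$ times the radius. We denote by $\cD_j$ the family of boxes $\delta_{2^{-j}}([0,1)^d+n)$, $n\in\bbZ^d$, and by $\ell(Q)$ the side length of a cube $Q$. Set $\omega(y)=\prod_{i>b}(1+|y_i|)^{-2}$. For the kernels $\omega$, $\varphi$ and $\psi$, the subscript $j$ denotes the $L^1$-normalized dilate, e.g., $\omega_j=(\det\delta_{2^j})\,\omega\circ\delta_{2^j}$. Finally,
\[
 \gamma=\sum_{1\le i\le b}a_i\Big(\frac1{p_i}-\frac1{q_i}\Big),\qquad
 \beta=\sum_{i>b}a_i\Big(\frac1{p_i}-\frac1{q_i}\Big).
\]

\section{A Packing Condition for Mixed Norms}

In this section, we estimate sums of the form $\sum_j2^{-j\beta}\omega_j*v_j$ with $v_j\ge0$. We assume that $\{b+1,\ldots,N\}$ is the disjoint union of $S\ne\emptyset$ and $T$, that $1<q_i<\infty$ for $i>b$, and that
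\begin{equation}\label{eq:ST}
 p_i=1\ \ (i\in S),\qquad p_i=q_i\ \ (i\in T),\qquad c=\max S.
\end{equation}
Set $s=q_c'$ and fix some $r$ with $\max_{i\in S}q_i'<r<\infty$.

Let $g\ge0$ with $\|g\|_{L^{\vec q\,'}}=1$, and let $g_j=2^{-j\beta}\omega_j*g$. Starting from $G_{j,b}=g_j$, define for $b<i\le c$
\[
 G_{j,i}(y_{i+1},\ldots,y_N)=
 \begin{cases}
 \|G_{j,i-1}\|_{L^r(2^{ja_i}dy_i)},& i\in S,\\
 \|G_{j,i-1}\|_{L^{q_i'}(dy_i)},& i\in T.
 \end{cases}
\]
These functions are positive and finite. Like $\omega_j$, each of them has comparable values at any two points whose distance is $O(2^{-j})$.

The following lemma is a version of the embeddings of Jawerth \cite{Jaw} and Franke \cite{Fra}.

\begin{Lemma}\label{Lm:Franke}
We have
\begin{equation}\label{eq:Franke}
 \Big\|\Big(\sum_jG_{j,c}^s\Big)^{1/s}\Big\|_{L^{(q_{c+1}',\ldots,q_N')}}\lesssim1.
\end{equation}
If $T=\emptyset$, then for any $v_j\ge0$,
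\begin{equation}\label{eq:Jawerth}
 \Big\|\sum_j2^{-j\beta}\omega_j*v_j\Big\|_{L^{\vec q}}
 \lesssim\bigg(\sum_j\Big(\sum_{Q\in\cD_j}\Big(\int_Qv_j\Big)^{r'}\Big)^{q_N/r'}\bigg)^{1/q_N}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega_{j,i}$ be the one-dimensional factors of $\omega_j$ and $a=a_c$. For a function $G$ on $\bbR$ and $t\in\{1,r\}$, Young's inequality gives
\[
 2^{ja/r}\|\omega_{j,c}*G\|_{L^r}\lesssim2^{ja/t}\|G\|_{L^t}.
\]
Give the point $j\in\bbZ$ the mass $2^{-ja}$. Then the left-hand side is a sublinear operator of weak types $(1,1)$ and $(r,r)$. Since $1<s<r$, the Marcinkiewicz theorem shows that
\begin{equation}\label{eq:Marc}
 \sum_jA_j^s\lesssim\|G\|_{L^s}^s,\qquad\text{where }A_j=2^{ja(1/r-1/s)}\|\omega_{j,c}*G\|_{L^r}.
\end{equation}

Now let $G(y_c,\ldots,y_N)$ be the $L^{(q_{b+1}',\ldots,q_{c-1}')}$ norm of $g$, and define $A_j(y_{c+1},\ldots,y_N)$ as above in the variable $y_c$. Minkowski's and Young's inequalities in $y_{b+1},\ldots,y_{c-1}$, followed by Minkowski's inequality in $y_c$, give
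\[
 G_{j,c}\lesssim(\omega_{j,c+1}\otimes\cdots\otimes\omega_{j,N})*A_j\lesssim M_{y_{c+1}}\cdots M_{y_N}A_j,
\]
where $M_{y_i}$ is the maximal operator in the variable $y_i$. These operators are bounded on $\ell^s$-valued mixed-norm spaces when all indices lie in $(1,\infty)$; see \cite{Bag} or \cite[Section 2]{CS}. Hence (\ref{eq:Franke}) follows from (\ref{eq:Marc}).

If $T=\emptyset$, then $G_{j,N}\approx(\sum_{Q\in\cD_j}\sup_Qg_j^r)^{1/r}$. Since $\int g\cdot2^{-j\beta}\omega_j*v_j=\int g_jv_j$, H\"older's inequality and duality give (\ref{eq:Jawerth}).
\end{proof}

Now let $a_i=1$ for all $i$. For $A\subset\bbR^d$, denote by $A_T$ its projection onto the coordinates in $T$. Given $K\ge1$, we call a finite family $\cQ$ of dyadic cubes \emph{$K$-thin} if
\[
 \sum_{Q\in\cQ}\chi_{(5Q)_T}\le K.
\]
For $T=\emptyset$ this means that $\#\cQ\le K$. In sums over cubes, $j$ is always the integer with $Q\in\cD_j$.

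\begin{Proposition}\label{prop:packing}
Suppose that (\ref{eq:ST}) holds and $p_i\le q_c$ for $b<i\le c$. Let $v_j,F\ge0$ satisfy
\begin{equation}\label{eq:packing}
 \sum_{Q\in\cQ}\int_Qv_j\le\log(2K)\int_{\bigcup_{Q\in\cQ}5Q}F
\end{equation}
for every $K\ge1$ and every $K$-thin family $\cQ$. Then
\[
 \Big\|\sum_j2^{-j\beta}\omega_j*v_j\Big\|_{L^{\vec q}}\lesssim\|F\|_{L^{\vec p}}.
\]
\end{Proposition}

\begin{proof}
By duality, it suffices to estimate $\sum_j\int g_jv_j$. First, we factorize $g_j$. Let $\rho_{j,i}=G_{j,i-1}/G_{j,i}$ and
\[
 U_j=G_{j,c}\prod_{i\in T,\,i<c}\rho_{j,i},\qquad W_j=U_j\prod_{i\in S}\rho_{j,i}^r.
\]
Then $g_j=U_j^{1/r'}W_j^{1/r}$. Set
\[
 U=\Big(\sum_jU_j^s\Big)^{1/s},\qquad
 H(y_T)=\bigg(\sum_j\Big(2^{j\#S}\int W_j\,dy_S\Big)^s\bigg)^{1/s},
\]
and regard $H$ also as a function on $\bbR^d$. We claim that
\begin{equation}\label{eq:UH}
 \|U\|_{L^{\vec p\,'}}+\|H\|_{L^{\vec p\,'}}\lesssim1.
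\end{equation}

The function $\rho_{j,i}$ depends only on $y_i,\ldots,y_N$, and it has norm one in the variable $y_i$. Hence the $L^{(p_{b+1}',\ldots,p_c')}$ norm of $U_j$ equals $G_{j,c}$. The same is true for $W_j$ if $L^\infty$ is replaced by $L^1(2^jdy_i)$ for each $i\in S$. By Minkowski's inequality, moving these $L^1$ norms to the innermost position does not increase the norm. So the $L^{(p_{b+1}',\ldots,p_c')}$ norm of $2^{j\#S}\int W_jdy_S$ is at most $G_{j,c}$. Since $s\le p_i'$ for $b<i\le c$, the corresponding norms of $U$ and $H$ are at most $(\sum_jG_{j,c}^s)^{1/s}$. As $p_i=q_i$ for $i>c$, (\ref{eq:Franke}) proves (\ref{eq:UH}).

Next we sort the cubes. For $Q\in\cD_j$, let $U_Q$ and $W_Q$ be the values of $U_j$ and $W_j$ at its center, and let $H_Q=\inf_{(5Q)_T}H$. We have
\begin{equation}\label{eq:WH}
 \sum_QW_Q^s\,\chi_{(15Q)_T}\lesssim H^s,
\end{equation}
and in particular $W_Q\lesssim H_Q<\infty$. For integers $u,h,n$, let $\cQ_{u,h,n}$ consist of all $Q$ for which $2^{-u}U_Q$, $2^{-h}H_Q$ and $2^{n-h}W_Q$ lie in $[1,2)$. This family is empty unless $n\ge-C$.

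Every finite subfamily of $\cQ_{u,h,n}$ is $C2^{ns}$-thin. To see this, consider the cubes $Q'$ of the subfamily for which $(5Q')_T$ contains a given point, and let $Q$ be a smallest one. Then $(5Q)_T\subset(15Q')_T$ for all of them. By (\ref{eq:WH}), their number is at most $CH_Q^s2^{(n-h)s}\lesssim2^{ns}$.

For $Q\in\cQ_{u,h,n}$, we have $2^u\le CU$ and $2^h\le H$ on $5Q$. Hence (\ref{eq:packing}) gives
\begin{align*}
 \sum_j\int g_jv_j
 &\lesssim\sum_{u,h}\sum_{n\ge-C}2^{u/r'+(h-n)/r}(1+|n|)\int_{\{2^u\le CU,\ 2^h\le H\}}F\\
 &\lesssim\int F\,U^{1/r'}H^{1/r}\le\int F\,(U+H).
\end{align*}
The conclusion follows from (\ref{eq:UH}) and H\"older's inequality.
\end{proof}

\section{Non-Concentration and Cocanceling Constraints}

In this section, we estimate a solution of $L(D)f=0$ by the part of its mass which is not concentrated at a point.

Fix $0<\varepsilon<1$; constants may depend on it. For a locally integrable $F\ge0$ and a ball $B$ of radius $t$, define
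\[
 \cE(B;F)=\min_{z}\int_B\min\Big\{1,\frac{\varrho(w-z)}{t}\Big\}^\varepsilon F(w)\,dw.
\]
Quantities of this kind were used by Stolyarov \cite{Sto2} for Maz'ya's $\Phi$-inequalities. They can be summed over arbitrarily many scales at a logarithmic cost.

\begin{Lemma}\label{Lm:log}
Let $\{B_n\}$ be a countable family of balls whose radii are powers of $2$, such that the balls of any given radius have uniformly bounded overlap. Suppose that some Borel measure $\nu$ satisfies $1\le\nu(B_n)\le\nu(5B_n)\le\Lambda$ for all $n$. Then
\[
 \sum_n\cE(B_n;F)\lesssim\log(2\Lambda)\int_{\bigcup_nB_n}F.
\]
\end{Lemma}

\begin{proof}
We bound the minimum over $z$ by the $\nu$-average over $z\in3B_n$. Fix $w$ and let $\Phi(t)=\nu(B(w,t))$. If $B_n$ contains $w$ and has radius $t$, then
\[
 B_n\subset B(w,2t)\subset3B_n\subset B(w,4t)\subset5B_n.
\]
Hence $1\le\Phi(2t)\le\Phi(4t)\le\Lambda$, and the average of $\min\{1,\varrho(w-z)/t\}^\varepsilon$ is at most
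\[
 \log\frac{\Phi(4t)}{\Phi(2t)}+\frac1{\Phi(2t)}\int_{B(w,2t)}\Big(\frac{\varrho(w-z)}t\Big)^\varepsilon d\nu(z).
\]
We sum over the radii $t$ which occur. The first terms add up to at most $\log\Lambda$. For the second terms, set $\phi(z)=\Phi(\varrho(w-z))$ and note that $\nu\{\phi\le\lambda\}\le\lambda$ for all $\lambda>0$. Summing the geometric series in $t$, we get the bound
\[
 C\int_{\{\phi\le\Lambda\}}\frac{d\nu}{\max\{1,\phi\}}\lesssim1+\log\Lambda.
\]
It remains to integrate against $F(w)dw$.
\end{proof}

Let $\{P_j\}$ and $\{\Delta_n\}$ be smooth Littlewood-Paley decompositions on $\bbR^N$ and $\bbR^b$, generated by the dilations $\delta_{2^j}$, with symbols supported in $\{2^{j-2}\le\varrho(\zeta)\le2^j\}$ and $\{2^{n-1}\le\varrho(\xi)\le2^{n+1}\}$, respectively. Then $P_j=\sum_{\sigma\ge0}P_j\Delta_{j-\sigma}$. If $b=0$, we let $\Delta_n$ be the identity and keep only the term $\sigma=0$. From now on, $1\le p_i\le q_i\le\infty$ for $1\le i\le b$.

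The next lemma uses polynomial test functions, as in \cite{BVS,VS}.

\begin{Lemma}\label{Lm:local}
Let $L(\xi,\tau)=\sum_\kappa L_\kappa(\xi)\tau^\kappa$ be any matrix of polynomials, let $f(x,w)$ be a Schwartz solution of $L(D)f=0$, and set $F(w)=\|f(\cdot,w)\|_X$ and $\cE=\cE(B(0,4);F)$. Then there is a Schwartz function $h(x)$, with spectrum in the support of the symbol of $\Delta_0$, such that
\begin{equation}\label{eq:h}
 \|h\|_X\le\int_{B(0,4)}\|\Delta_0f(\cdot,w)\|_X\,dw,\qquad [h]\lesssim\cE.
\end{equation}
Moreover, if $\varphi\in C_c^\infty(B(0,1))$, $\|\varphi\|_{L^1}\le1$ and $\|\nabla\varphi\|_{L^1}\le M$ with $M\ge1$, then for any fixed linear map $\mu$ on $E$,
\begin{equation}\label{eq:local}
 \int_{B(0,1)}\|\varphi*_w\Delta_0(\mu f)(\cdot,w)\|_Y\,dw\lesssim\|\mu h\|_Y+M^\varepsilon\cE.
\end{equation}
\end{Lemma}

\begin{proof}
By Young's inequality, $\|\Delta_0f(\cdot,w)\|_Y\lesssim F(w)$. Let $z$ attain the minimum in the definition of $\cE$. If $z\notin B(0,3)$, then $\int_{B(0,2)}F\lesssim\cE$ and we take $h=0$.

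Suppose that $z\in B(0,3)$. Fix $\chi\in C_c^\infty(B(0,4))$ with $0\le\chi\le1$ and $\chi=1$ near $B(0,3)$, and set $h=\Delta_0\int f(\cdot,w)\chi(w)dw$. Testing the equation with $(w-z)^\kappa\chi(w)$, we get
\[
 \sum_{\kappa'}L_{\kappa'}(D)\Delta_0\int f(\cdot,w)\,(-D_w)^{\kappa'}\big((w-z)^\kappa\chi(w)\big)\,dw=0.
\]
At $w=z$, the last factor equals $i^{|\kappa|}\kappa!$ if $\kappa'=\kappa$, and $0$ otherwise. So it differs from this constant times $\chi$ by a function which is supported in $B(0,4)$ and is $O(|w-z|)$. Since $|w-z|\lesssim\varrho(w-z)$ there and $L_{\kappa'}(D)\Delta_0$ is bounded on $X$, we get $\|L_\kappa(D)h\|_X\lesssim\cE$. This proves (\ref{eq:h}).

For $w\in B(0,1)$, we have
\[
 \varphi*_w\Delta_0f(\cdot,w)=\varphi(w-z)h+\int\big(\varphi(w-w')-\varphi(w-z)\big)\chi(w')\Delta_0f(\cdot,w')\,dw'.
\]
Since $\int|\varphi(w-w')-\varphi(w-z)|dw\le\min\{2,M|w'-z|\}$, (\ref{eq:local}) follows.
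\end{proof}

\begin{Proposition}\label{prop:cancel}
Suppose that each row of $L$ is homogeneous with respect to $\delta_t$, that $p_i=1$ for all $i>b$, and that $\gamma>0$ if $b\ge1$. Suppose that either $1<q_i<\infty$ for all $i>b$ or $q_i=\infty$ for all $i>b$. Let $\Psi$ be a smooth matrix-valued function on $\bbR^N\setminus\{0\}$ with $\Psi(\delta_t\zeta)=t^{-\gamma-\beta}\Psi(\zeta)$. If $L$ is $b$-cocanceling, then every Schwartz solution of $L(D)f=0$ satisfies
\[
 \Big\|\sum_j|\Psi(D)P_jf|\Big\|_{L^{\vec q}}\lesssim\|f\|_{L^{\vec p}}.
\]
Under the hypotheses of Theorem~\ref{thm:scale}, the $b$-cocanceling condition can be replaced by (\ref{eq:scale}).
\end{Proposition}

\begin{proof}
Let $F(y)=\|f(\cdot,y)\|_X$ and assume that $\int F=1$. Let $a=\max_ia_i$. If $b\ge1$, choose $\varepsilon$ with $a\varepsilon<\gamma$. Take a smooth $\varphi\ge0$ on $\bbR^d$ with integral $1$ and with support so close to the origin that $\hat\varphi\ne0$ on $\{\varrho(\tau)\le1\}$. Dividing the symbol of $\Psi(D)P_0$ by $\hat\varphi(\tau)$, we find a Schwartz function $\psi$ such that
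\[
 \Psi(D)P_jf=2^{-j(\gamma+\beta)}\sum_{\sigma\ge0}\psi_j*(\varphi_j*_y\Delta_{j-\sigma}f).
\]
Hence
\begin{equation}\label{eq:decomp}
 \sum_j\|\Psi(D)P_jf(\cdot,y)\|_Y\lesssim\sum_{\sigma\ge0}2^{-\sigma\gamma}\sum_j2^{-j\beta}\omega_j*v_{j,\sigma}(y),
\end{equation}
where $v_{j,\sigma}(y)=2^{-(j-\sigma)\gamma}\|\varphi_j*_y\Delta_{j-\sigma}f(\cdot,y)\|_Y$.

Let $n=j-\sigma$. For $R\in\cD_n$, let $B_R$ be the concentric ball of radius $2^{2-n}$, and set
\[
 \cE_R=\cE(B_R;F),\qquad m_R=\int_{B_R}F_n,\qquad F_n(y)=\|\Delta_nf(\cdot,y)\|_X.
\]
We rescale $B_R$ to $B(0,4)$ and apply Lemma~\ref{Lm:local} with the kernel $\varphi_\sigma$ and $M\approx2^{\sigma a}$. If $L$ is $b$-cocanceling, the matrix $(L_\kappa(\xi))_\kappa$ has a smooth left inverse for $\xi\ne0$ (a constant one if $b=0$). Thus $\|h\|_Y\lesssim[h]$, and
\begin{equation}\label{eq:R1}
 \int_Rv_{j,\sigma}\lesssim2^{\sigma a\varepsilon}\cE_R.
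\end{equation}
If (\ref{eq:scale}) holds instead, we get
\begin{equation}\label{eq:R2}
 \int_Rv_{j,\sigma}\lesssim2^{\sigma a\varepsilon}\cE_R+m_R^{1-\theta}\cE_R^\theta.
\end{equation}
By (\ref{eq:decomp}), it suffices to show that the $L^{\vec q}$ norm of $\sum_j2^{-j\beta}\omega_j*v_{j,\sigma}$ is $O(2^{\sigma a\varepsilon})$.

First, let $q_i=\infty$ for all $i>b$. Then $2^{-j\beta}\omega_j(y)\lesssim(1+2^n\varrho(y))^{-1}$. Taking $z=y$ in the definition of each $\cE_R$, we see from (\ref{eq:R1}) that
\[
 2^{-j\beta}\omega_j*v_{j,\sigma}(y)\lesssim2^{\sigma a\varepsilon}\int\frac{\min\{1,2^n\varrho(y-w)\}^\varepsilon}{1+2^n\varrho(y-w)}F(w)\,dw.
\]
The sum of these kernels over $n$ is bounded, which settles this case.

Next, let $1<q_i<\infty$ for all $i>b$, and write $q=q_N$. For a sequence $t=(t_R)$, denote by $\|t\|_{u,v}$ the $\ell^u$ norm in $n$ of the $\ell^v$ norm in $R\in\cD_n$. Since $\cD_j$ refines $\cD_n$, (\ref{eq:Jawerth}) reduces the problem to showing that $\|t\|_{q,r'}\lesssim1$ for $t_R=\cE_R$ and, in the case (\ref{eq:R2}), for $t_R=m_R^{1-\theta}\cE_R^\theta$.

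For $\lambda=1,1/2,1/4,\ldots$, restrict all sequences to those $R$ with $\lambda\le\int_{B_R}F<2\lambda$. We claim that
\begin{equation}\label{eq:t}
 \|t\|_{q,1}\lesssim\log(2/\lambda),\qquad\|t\|_{q,q}\lesssim\lambda^{1/q'}\log(2/\lambda).
\end{equation}
Lemma~\ref{Lm:log} with $d\nu=\lambda^{-1}F\,dy$ gives $\sum_R\cE_R\lesssim\log(2/\lambda)$. As $\cE_R<2\lambda$, this proves (\ref{eq:t}) for $t_R=\cE_R$.

For the second sequence, let $p=p_b$. Since $p\ge2$ and $1<p_i\le p$ for $1\le i\le b$, Minkowski's inequality and the square function estimate on $X$ (see \cite{Liz}) give $\sum_nF_n^p\lesssim F^p$. Hence $\|(m_R)\|_{p,1}\lesssim1$. Moreover, H\"older's inequality gives
\[
 m_R^p\le(2\lambda)^{p-1}\int_{B_R\cap\{F>0\}}F_n^pF^{1-p},
\]
so that $\|(m_R)\|_{p,p}\lesssim\lambda^{1/p'}$. Now (\ref{eq:t}) follows from H\"older's inequality, since $1/q=(1-\theta)/p+\theta$ and $1/q'=(1-\theta)/p'$.

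As $1<r'<q$, (\ref{eq:t}) implies $\|t\|_{q,r'}\lesssim\lambda^{1/r}\log(2/\lambda)$, which is summable in $\lambda$.
\end{proof}

\section{Affinely Invariant Constraints}

In this section, $a_i=1$ for all $i$, $L$ is affinely invariant of index $k<N$, $f$ is a Schwartz solution of $L(D)f=0$, and $F(y)=\|f(\cdot,y)\|_X$. Note that $L$ has constant rank, since $GL(N,\bbR)$ is transitive on $\bbR^N\setminus\{0\}$.

First, we show that the constraint can be restricted to planes of dimension $k+1$.

\begin{Lemma}\label{Lm:slice}
There are finitely many pairs $(V,\mu)$, where $V$ is a $k$-dimensional subspace of $\bbR^N$ and $\mu\in E^*$, such that the functionals $\mu$ span $E^*$ and each pair has the following property. For every $v\in\bbR^N$ there is some $n\ge1$ such that all Schwartz solutions satisfy
\begin{equation}\label{eq:slice}
 \partial_v^n(\mu f)=\sum_{i=0}^{n-1}\partial_v^iA_if,
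\end{equation}
where $A_i$ is a homogeneous operator of order $n-i$ with constant coefficients which differentiates only along $V$.
\end{Lemma}

\begin{proof}
Write $\Omega(\zeta)=\ker L(\zeta)$, and decompose $E$ into weight spaces for the diagonal matrices. The highest weight space is spanned by one vector $v_0$, which is an eigenvector of $\pi(g)$ for all upper triangular $g$. Let $\mu$ be the coefficient of $v_0$ in the weight decomposition. Then $\mu\circ\pi(g)$ is a multiple of $\mu$ for all lower triangular $g$.

We claim that $\mu$ vanishes on $\Omega(e_{k+1})$. This space is invariant under the diagonal matrices, so it is spanned by weight vectors. If the claim were false, it would contain $v_0$. Then $L(ge_{k+1})v_0=0$ for all upper triangular $g\in GL(N,\bbR)$. By continuity, $L(\zeta)v_0=0$ on the span of $e_1,\ldots,e_{k+1}$, which contradicts the definition of $k$.

Applying lower triangular matrices, we see that $\mu$ vanishes on $\Omega(\zeta)$ if $\zeta_1=\ldots=\zeta_k=0$ and $\zeta_{k+1}\ne0$. Let $V$ be the span of $e_1,\ldots,e_k$. Since $L$ has constant rank, $\Omega$ is continuous, and therefore
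\begin{equation}\label{eq:mu}
 \mu(\Omega(\zeta))=\{0\},\qquad\zeta\in V^\perp\setminus\{0\}.
\end{equation}
The pairs $(g^tV,\mu\circ\pi(g))$ with $g\in GL(N,\bbR)$ also satisfy (\ref{eq:mu}). By irreducibility and the Zariski density of $GL(N,\bbR)$, finitely many of these functionals span $E^*$.

It remains to deduce (\ref{eq:slice}) from (\ref{eq:mu}). For $v\in V$, take $n=1$. Let $v\notin V$. Choose a basis $w_1,\ldots,w_k$ of $V$ and vectors $w_i^*\perp v$ such that $(w_i^*\cdot w_{i'})_{i,i'}$ is the identity matrix. For $\zeta\cdot v\ne0$, define
\[
 g_\zeta\eta=\eta-(\eta\cdot v)\sum_{i=1}^k\frac{\zeta\cdot w_i}{\zeta\cdot v}\,w_i^*.
\]
Then $\det g_\zeta=1$ and $g_\zeta\zeta\in V^\perp$. Since $\hat f(\zeta)\in\Omega(\zeta)$, we have $\mu(\pi(g_\zeta)\hat f(\zeta))=0$. The matrix $\pi(g_\zeta)$ is a polynomial in the ratios $(\zeta\cdot w_i)/(\zeta\cdot v)$ whose constant term is the identity. Multiplying by a large power of $\zeta\cdot v$, we get (\ref{eq:slice}).
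\end{proof}

Fix such a pair $(V,\mu)$. For $w\in V$, let $w'$ be its projection onto the $y$ variables, and let $V'=\{w':\,w\in V\}$. Take a smooth $\varphi\ge0$ on $V$ with integral $1$, supported in $\{|w|\le1/N\}$, and write
\[
 \varphi_j*_Vf(z)=\int_Vf(z-2^{-j}w)\varphi(w)\,dw.
\]
The symbol of this operator does not vanish on $\{\varrho(\zeta)\le2^j\}$. Define
\begin{align*}
 u_j(y)&=\|\varphi_j*_V(\mu f)(\cdot,y)\|_X,\\
 v_{j,\sigma}(y)&=2^{-(j-\sigma)\gamma}\|\varphi_j*_V\Delta_{j-\sigma}(\mu f)(\cdot,y)\|_Y.
\end{align*}
By Young's inequality and the translation invariance of $X$,
\begin{equation}\label{eq:trivial}
 v_{j,\sigma}(y)\lesssim u_j(y)\lesssim\int_{w\in V,\,|w|\le1}F(y-2^{-j}w')\,dw.
\end{equation}

Although we average only along $V$, the function $u_j$ is regular in all directions. For closed forms this is the fact that the slices of a normal current have bounded variation \cite{AK}.

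\begin{Lemma}\label{Lm:regular}
For any $Q\in\cD_j$ and measurable $A\subset Q$,
\[
 \int_Au_j\lesssim\Big(\frac{|A|}{|Q|}\Big)^{1/d}\int_{3Q}F.
\]
\end{Lemma}

\begin{proof}
By scaling, we may assume that $j=0$. Regard $h=\varphi*_V(\mu f)$ as a smooth $X$-valued function of $y$, and let $v$ be one of $e_{b+1},\ldots,e_N$. By (\ref{eq:slice}), $\partial_v^nh=\sum_{i<n}\partial_v^ih_i$, where $h_i=\varphi*_VA_if$. The derivatives in $A_i$ can be moved onto $\varphi$. So $\|h\|_X$ and $\|h_i\|_X$ are bounded by the right-hand side of (\ref{eq:trivial}), and their integrals over $Q$ are $O(\int_{3Q}F)$.

Consider a unit segment of $Q$ in the direction $v$. On it, $h$ is the sum of the $(n-i)$-fold primitives of the $h_i$, $i<n$, taken from the initial point, and of a polynomial of degree less than $n$ with coefficients in $X$. The $L^1(X)$ norm of this polynomial, and hence that of its derivative, is bounded by those of $h$ and the $h_i$. It follows that $\int_Q\|\partial_vh\|_X\lesssim\int_{3Q}F$.

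Thus $\|u_0\|_{W^{1,1}(Q)}\lesssim\int_{3Q}F$. The conclusion follows from the embedding $W^{1,1}(Q)\subset L^{d'}(Q)$ and H\"older's inequality.
\end{proof}

We now prove the packing estimate. The use of slices to count cubes in (i) is in the spirit of the wavelet estimates for $BV$ in \cite{CDDD}. Part (ii) is the critical case, where counting dimensions gives no decay.

\begin{Proposition}\label{prop:thin}
Let $\{b+1,\ldots,N\}$ be the disjoint union of $S$ and $T$, let $\cQ$ be $K$-thin, and let $O=\bigcup_{Q\in\cQ}5Q$.
\begin{enumerate}
\item[(i)] If $\dim V'<\#S$, then
\[
 \sum_{Q\in\cQ}\int_Qu_j\lesssim\log(2K)\int_OF.
\]
\item[(ii)] If $\dim V'=k=\#S$ and $b\ge1$, then for all $\sigma\ge0$,
\[
 \sum_{Q\in\cQ}\int_Qv_{j,\sigma}\lesssim(1+\sigma)2^{\sigma\varepsilon}\log(2K)\int_OF.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We use two consequences of thinness. First, for every cube $R$,
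\begin{equation}\label{eq:Carleson}
 \sum_{Q'\in\cQ,\ Q'\subset R}\ell(Q')^{\#T}\le K\ell(R)^{\#T}.
\end{equation}
Second, every point lies in at most $K$ of the cubes $5Q$. So if $A_Q\subset Q$ and $|A_Q|\lesssim K^{-d}|Q|$, then Lemma~\ref{Lm:regular} gives
\begin{equation}\label{eq:discard}
 \sum_{Q\in\cQ}\int_{A_Q}u_j\lesssim\frac1K\sum_{Q\in\cQ}\int_{3Q}F\le\int_OF.
\end{equation}

(i)\,\, Let $k'=\dim V'$. For $Q\in\cQ$, let $N_Q$ be the union of the sets $3Q'+V'$ over all $Q'\in\cQ$ with $Q'\subset7Q$ and $\ell(Q')<K^{-d-1}\ell(Q)$. Since $d-k'\ge\#T+1$, (\ref{eq:Carleson}) shows that
\[
 |Q\cap N_Q|\lesssim\ell(Q)^{k'}\sum_{Q'}\ell(Q')^{d-k'}\lesssim K^{-d}|Q|.
\]
Thus (\ref{eq:discard}) applies to $A_Q=Q\cap N_Q$. As $N_Q$ is invariant under translations by $V'$, (\ref{eq:trivial}) gives
\[
 \int_{Q\setminus N_Q}u_j\lesssim\int_{3Q\setminus N_Q}F.
\]
If $3Q\setminus N_Q$ meets $3Q'$, where $Q'\in\cQ$ and $\ell(Q')\le\ell(Q)$, then $Q'\subset7Q$ and therefore $\ell(Q')\ge K^{-d-1}\ell(Q)$. So every point lies in $O(\log(2K))$ of the sets $3Q\setminus N_Q$. This proves (i).

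(ii)\,\, We proceed in three steps.

(S1)\, \emph{An estimate on each plane.} Use orthonormal coordinates on $V'$, and let $\Sigma=y_0+V'$. Since $\dim V'=\dim V$, we can write $V=\{(\Theta w,w):\,w\in V'\}$ with $\Theta$ linear. Set
\[
 \tilde f(x,w)=f(x+\Theta w,y_0+w),\qquad(x,w)\in\bbR^b\times V'.
\]
This change of variables preserves the norms of $X$ and $Y$ and commutes with $\Delta_n$. It turns derivatives and convolutions along $V$ into those in $w$. So the identities (\ref{eq:slice}) with $v=e_1,\ldots,e_b$ form a system $\tilde L(D)\tilde f=0$ with homogeneous rows. This system is independent of $y_0$, and $\tilde L(\xi,0)=(\xi_i^{n_i}\mu)_{1\le i\le b}$.

For this system, the function $h$ in Lemma~\ref{Lm:local} satisfies
\[
 \|\mu h\|_Y\lesssim\sum_{i=1}^b\|D_i^{n_i}\mu h\|_X\lesssim\cE,
\]
because its spectrum lies in a fixed annulus. Rescaling (\ref{eq:local}), we get for every ball $B$ in $\Sigma$ of radius $2^{\sigma-j}$,
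\begin{equation}\label{eq:plane}
 \int_Bv_{j,\sigma}\lesssim2^{\sigma\varepsilon}\cE(4B;F|_\Sigma).
\end{equation}

(S2)\, \emph{Removal of exceptional sets.} Consider the cubes $Q\in\cQ$ whose Euclidean distance to $O^c$ is at most $4d2^\sigma\ell(Q)$. For $y\in3Q$ we have $\ell(Q)\le\operatorname{dist}(y,O^c)\lesssim2^\sigma\ell(Q)$. So their triples have overlap $O(1+\sigma)$, and by (\ref{eq:trivial}) they contribute at most $C(1+\sigma)\int_OF$. Let $\cQ_1$ consist of the other cubes.

Let $C_1$ be a large constant depending on $d$. For $Q\in\cQ_1$, let $n_Q(\Sigma)$ be the number of cubes $Q'\in\cQ$ which meet $\Sigma$ and are contained in $C_12^\sigma Q$. The orthogonal complement of $V'$ in $\bbR^d$ has dimension $\#T$. Hence (\ref{eq:Carleson}) gives
\[
 \int_{(V')^\perp}n_Q(y_0+V')\,dy_0\lesssim K(2^\sigma\ell(Q))^{\#T}.
\]
Set $\Lambda=K^{d+1}2^{\sigma d}$ and $A_Q=\{y\in Q:\,n_Q(y+V')>\Lambda\}$. By Chebyshev's inequality, $|A_Q|\lesssim K^{-d}|Q|$. So the sets $A_Q$ are handled by (\ref{eq:trivial}) and (\ref{eq:discard}).

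(S3)\, \emph{Summation over the scales.} Fix $\Sigma$, and let $\Sigma_j$ be the union of the sets $\Sigma\cap(Q\setminus A_Q)$ with $Q\in\cQ_1\cap\cD_j$. Let $Z_j$ be a maximal $2^{\sigma-j}$-separated subset of $\Sigma_j$. The balls $B(z,2^{\sigma-j})$ in $\Sigma$ with $z\in Z_j$ cover $\Sigma_j$. The balls $B_{j,z}=B(z,2^{\sigma-j+2})$ lie in $O\cap\Sigma$, and they have bounded overlap for each $j$.

Let $\nu$ be the sum of the counting measures of the sets $Z_j$. Then $\nu(B_{j,z})\ge1$. We claim that $\nu(5B_{j,z})\lesssim\Lambda$. Suppose that $z\in Q\setminus A_Q$ with $Q\in\cQ_1\cap\cD_j$. Each point of $Z_{j'}$ lies in a cube $Q'\in\cQ\cap\cD_{j'}$, and each such cube contains $O(1)$ points of $Z_{j'}$. So it suffices to count the cubes $Q'\in\cQ$ which meet $5B_{j,z}$. If $\ell(Q')\ge20d2^\sigma\ell(Q)$, then $z\in5Q'$, and there are at most $K$ such cubes. The others are contained in $C_12^\sigma Q$, and their number is at most $n_Q(\Sigma)\le\Lambda$. This proves the claim.

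By (\ref{eq:plane}) and Lemma~\ref{Lm:log},
\[
 \sum_j\int_{\Sigma_j}v_{j,\sigma}\lesssim2^{\sigma\varepsilon}\log(2\Lambda)\int_{O\cap\Sigma}F.
\]
Since $\log(2\Lambda)\lesssim(1+\sigma)\log(2K)$, integration over $y_0\in(V')^\perp$ proves (ii).
\end{proof}

\section{Proof of The Main Results}

We begin with two lemmas for the necessity. In both, $a_i=1$ for all $i$, and $L$ has constant rank. The orthogonal projection $\Pi(\zeta)$ onto $\ker L(\zeta)$ is then smooth for $\zeta\ne0$. Moreover $\mathrm{Id}-\Pi=L^+L$, where the Moore-Penrose inverse $L^+$ is smooth and homogeneous of degree $-m$.

Let $\mathscr S_0$ be the class of functions whose Fourier transforms belong to $C_c^\infty(\bbR^N\setminus\{0\})$. We use (\ref{eq:main}) only for solutions in $\mathscr S_0$.

The first lemma removes an index with $p_i=q_i$. In the absence of a constraint, this reduction appears in \cite{CS}.

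\begin{Lemma}\label{Lm:delete}
Suppose that $N\ge2$, $\ker L(\zeta)\ne\{0\}$ and (\ref{eq:main}) holds on $\mathscr S_0$. Then $p_i\le q_i$ for every $i$. If $p_i=q_i$, then (\ref{eq:main}) holds on $\mathscr S_0(\bbR^{N-1})$ for the restriction of $L$ to $\{\zeta_i=0\}$, with the $i$-th entries of $\vec p$ and $\vec q$ deleted.
\end{Lemma}

\begin{proof}
Denote by $\zeta'$ the variables other than $\zeta_i$. Let $f\in\mathscr S_0(\bbR^{N-1})$ be a non-zero solution of the restricted system, which exists because $\Pi$ is smooth and non-zero. Let $0\ne\hat\eta\in C_c^\infty(\bbR)$, and define
\[
 \hat f_t(\zeta)=\Pi(\zeta)\hat f(\zeta')\,t^{-1}\hat\eta(\zeta_i/t).
\]
Then $f_t$ is a solution in $\mathscr S_0$. If we replace $z_i$ by $z_i/t$ and let $t\to0$, then $f_t$ and $I_\alpha f_t$ tend in $\mathscr S$ to $f\otimes\eta$ and $(I_\alpha f)\otimes\eta$, respectively. Hence (\ref{eq:main}) implies $t^{-1/q_i}\lesssim t^{-1/p_i}$ as $t\to0$, that is, $p_i\le q_i$. If $p_i=q_i$, the powers of $t$ cancel, and the limit is the required inequality.
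\end{proof}

\begin{Lemma}\label{Lm:necessary}
Suppose that (\ref{eq:homo}) holds, all $q_i$ are finite, $0\le b<N$, and $p_i=1<q_i$ for $i>b$. Suppose that (\ref{eq:main}) holds on $\mathscr S_0$. If $b=0$, then $L$ is cocanceling. If $b\ge1$, then for all integers $M\ge1$ and all $h\in\mathscr A$,
\begin{equation}\label{eq:necessary}
 M^{1/q_N}\|h\|_Y\lesssim M^{1/p_b}\|h\|_X+M[h].
\end{equation}
\end{Lemma}

\begin{proof}
Let $\hat\varphi\in C_c^\infty(\bbR^d)$ be equal to $1$ near the origin.

First, let $b=0$, and assume that $0\ne h\in\bigcap_\zeta\ker L(\zeta)$. The solutions $(\varphi_n-\varphi_{-n})h$ are bounded in $L^1$, and their Riesz potentials tend to $C|y|^{\alpha-N}h$ as distributions. Hence $|y|^{\alpha-N}\in L^{\vec q}$. But by homogeneity, the norm of this function in the first $N-1$ variables is $C'|y_N|^{-1/q_N}$ with $0<C'\le\infty$. This is a contradiction.

Next, let $b\ge1$. The matrices $L_\kappa$ with $|\kappa|=m$ are constant. Replacing $h$ by its orthogonal projection onto their common kernel changes each of $\|h\|_X$, $\|h\|_Y$ and $[h]$ by $O([h])$. So we may assume that $L_\kappa h=0$ for $|\kappa|=m$.

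Let $\boldsymbol\delta$ be the Dirac mass at $y=0$. The Fourier transform of $\rho=(\mathrm{Id}-\Pi(D))(h\otimes\boldsymbol\delta)$ is
\[
 \sum_{|\kappa|<m}L^+(\xi,\tau)\tau^\kappa\,L_\kappa(\xi)\hat h(\xi).
\]
For $|\xi|\approx1$, $L^+(\xi,\tau)\tau^\kappa$ is a symbol of order at most $-1$ in $\tau$. By Young's inequality, the dyadic piece $\rho_n$ of $\rho$ with $1+|\tau|\approx2^n$ satisfies
\[
 \|\rho_n\|_{L^{\vec p}}\lesssim2^{-n}[h],\qquad\|I_\alpha\rho_n\|_{L^{\vec q}}\lesssim2^{-n(1+\alpha-\beta)}[h].
\]
Since $\alpha\ge\beta$, we get $\|\rho\|_{L^{\vec p}}+\|I_\alpha\rho\|_{L^{\vec q}}\lesssim[h]$.

For $t>0$, let
\[
 \mathcal T_jg(x,y)=2^{j\sum_{i=1}^N1/p_i}g\big(2^j(x-jte_b),2^jy\big).
\]
These operators preserve $\|g\|_{L^{\vec p}}$ and $\|I_\alpha g\|_{L^{\vec q}}$. Write $\sum_{j=1}^M\mathcal T_j(h\otimes\boldsymbol\delta)=h_t\otimes\boldsymbol\delta$. We apply (\ref{eq:main}) to
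\[
 \Pi(D)(h_t\otimes\varphi_n)=h_t\otimes\varphi_n-\varphi_n*_y\sum_{j=1}^M\mathcal T_j\rho
\]
and let $n\to\infty$. This gives
\begin{equation}\label{eq:ht}
 \|I_\alpha(h_t\otimes\boldsymbol\delta)\|_{L^{\vec q}}\lesssim\|h_t\|_X+M[h].
\end{equation}
As $t\to\infty$, the $M$ terms of $h_t$ separate in the variable $x_b$. Hence $\|h_t\|_X\to M^{1/p_b}\|h\|_X$.

Let $U=I_\alpha(h\otimes\boldsymbol\delta)$. Its Fourier transform in $x$ is $G(\xi,y)\hat h(\xi)$, where $G(\xi,\cdot)$ is the Bessel kernel with symbol $(|\xi|^2+|\tau|^2)^{-\alpha/2}$. Since $G$ is smooth and positive for $\xi\ne0$ and $y\ne0$, we have $\|U(\cdot,y)\|_Y\gtrsim\|h\|_Y$ for $y\in[1,2]^d$. Therefore, for $1\le j\le M$ and $y\in2^{-j}[1,2]^d$,
\[
 \liminf_{t\to\infty}\|I_\alpha(h_t\otimes\boldsymbol\delta)(\cdot,y)\|_Y\gtrsim2^{j\sum_{i>b}1/q_i}\|h\|_Y.
\]
These $M$ cubes have non-overlapping projections onto the $y_N$ axis. Now (\ref{eq:necessary}) follows from (\ref{eq:ht}) and Fatou's lemma.
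\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: The Necessity}

Suppose that (\ref{eq:main}) holds on $\mathscr S_0$. Dilations and Lemma~\ref{Lm:delete} give (\ref{eq:homo}).

Assume that both (C1) and (C2) fail. Then $b<c$. By the definition of $b$, we have $c\in S\subset J$, and $p_i=q_i$ for every $i>b$ outside $S$. There are two cases.

(A1)\,\, $S=J$.

In this case $\#J\le k$. Using Lemma~\ref{Lm:delete}, we delete all indices outside $J$. By Lemma~\ref{Lm:necessary}, the restriction of $L$ to the span of $\{e_i:\,i\in J\}$ is cocanceling. On the other hand, by invariance, $\bigcap_{\zeta\in U}\ker L(\zeta)\ne\{0\}$ for every subspace $U$ of dimension at most $k$. This is a contradiction.

(A2)\,\, $S\ne J$.

In this case $b\ge1$ and $\#S\le k-1$. We delete all indices $i>b$ outside $S$, so that $c$ becomes the last index. For each $\xi$, the vectors $(\xi,\tau)$ span a space of dimension at most $k$. Hence the matrix $(L_\kappa(\xi))_\kappa$ has a non-trivial kernel. On the open cone where its rank is maximal, this kernel depends smoothly on $\xi$. So there is a non-zero $h\in\mathscr A$ with $[h]=0$. Letting $M\to\infty$ in (\ref{eq:necessary}), we get $p_b\le q_c$, which is again a contradiction.

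\subsection{Proof of Theorem~\ref{thm:main}: The Sufficiency}

If (C1) holds, we apply Proposition~\ref{prop:CS}(i). So suppose that $p_b>q_c$ and (C2) holds. Then $k<N$. With $T=\{b+1,\ldots,N\}\setminus S$, the definition of $b$ shows that (\ref{eq:ST}) holds and that $p_i\le q_c$ for $b<i\le c$.

It suffices to estimate $I_\alpha(\mu f)=\sum_jI_\alpha P_j(\mu f)$ for each pair $(V,\mu)$ in Lemma~\ref{Lm:slice}. By the choice of $\varphi$ in Section 4, there is a Schwartz function $\psi$ such that
\[
 I_\alpha P_j(\mu f)=2^{-j\alpha}\psi_j*(\varphi_j*_V(\mu f)).
\]
Since $\dim V'\le k\le\#S$, there are two cases.

(B1)\,\, $\dim V'<\#S$.

Young's inequality in $x$ gives $\|I_\alpha P_j(\mu f)(\cdot,y)\|_Y\lesssim2^{-j\beta}\omega_j*u_j(y)$. The conclusion follows from Propositions~\ref{prop:thin}(i) and \ref{prop:packing}.

(B2)\,\, $\dim V'=k=\#S$.

Since $\#J>\#S$, we have $p_i<q_i$ for some $1\le i\le b$. Thus $b\ge1$ and $\gamma>0$. As in (\ref{eq:decomp}),
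\[
 \|I_\alpha(\mu f)(\cdot,y)\|_Y\lesssim\sum_{\sigma\ge0}2^{-\sigma\gamma}\sum_j2^{-j\beta}\omega_j*v_{j,\sigma}(y).
\]
Choose $\varepsilon<\gamma$. By Propositions~\ref{prop:thin}(ii) and \ref{prop:packing},
\[
 \|I_\alpha(\mu f)\|_{L^{\vec q}}\lesssim\sum_{\sigma\ge0}(1+\sigma)2^{-\sigma(\gamma-\varepsilon)}\|f\|_{L^{\vec p}}\lesssim\|f\|_{L^{\vec p}}.
\]
This proves Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{co:Hodge}}

Smooth homogeneous multipliers of degree zero are bounded on $L^{\vec q}$ when $1<q_i<\infty$ \cite{Liz}. Hence $\|u\|_{L^{\vec q}}\approx\|I_1A(D)u\|_{L^{\vec q}}$ for every homogeneous first order operator with injective symbol.

For (i), note that $\#J\ge2$, since $\alpha=1$ and all $q_i$ are finite. If $p_c>1$, then $b=c$ and (C1) holds. If $p_c=1$, then (C2) holds with $k=1$.

For (ii), $\mathrm du$ and $*\,\mathrm d^*u$ are closed forms of degrees $n+1$ and $N-n+1$. This gives the sufficiency. Conversely, every closed $(n+1)$-form $f\in\mathscr S_0$ equals $\mathrm du$, where $u=\mathrm d^*|D|^{-2}f$ satisfies $\mathrm d^*u=0$. So the inequality implies (\ref{eq:main}) on $\mathscr S_0$ for closed forms of degree $n+1$. By the Hodge star, the same is true in degree $N-n+1$. The necessity now follows from Subsection 5.1.

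\subsection{Proof of Theorems~\ref{thm:cancel} and \ref{thm:scale}}

In both theorems, the sufficiency is Proposition~\ref{prop:cancel} with $\Psi(\zeta)=|\zeta|^{-\alpha}$.

For $b=0$, the necessity in Theorem~\ref{thm:cancel} is contained in Lemma~\ref{Lm:necessary}. Let $b\ge1$, and assume that $0\ne h_0\in\bigcap_\kappa\ker L_\kappa(\xi_0)$ with $\varrho(\xi_0)=1$. Take
\[
 h(x)=\exp(i\xi_0\cdot x)\,\eta(x/M)\,h_0,\qquad0\ne\hat\eta\in C_c^\infty(\bbR^b).
\]
For large $M$, we have $h\in\mathscr A$, $[h]\lesssim M^{-1}\|h\|_X$ and $\|h\|_Y\approx M^{-\gamma}\|h\|_X$. So (\ref{eq:necessary}) implies $1/q_N\le1/p_b+\gamma$. Since $p_N=1<p_b$, this is false when $\vec q$ is close to $\vec p$.

For the necessity in Theorem~\ref{thm:scale}, let $0\ne h\in\mathscr A$. Since $q_N<p_b$, (\ref{eq:necessary}) shows that $[h]>0$. As $[h]\lesssim\|h\|_X$, we can choose $M\approx(\|h\|_X/[h])^{p_b'}$. Then (\ref{eq:necessary}) becomes (\ref{eq:scale}), because $\theta=p_b'(1/q_N-1/p_b)$.

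\begin{Example}\label{ex:cone}\upshape
Let $b\ge3$, $N=b+1$, $E=\bbC^2$ and $L(\zeta)=(\Gamma(\xi),-|\zeta|^2)$, where $\Gamma(\xi)=\xi_1^2-\xi_2^2-\ldots-\xi_b^2$. This is the constraint satisfied by the pair $(\Delta u,\Box_xu)$. Let $\vec p=(2,\ldots,2,1)$ and $\vec q=(q,\ldots,q,4/3)$ with $2<q<\infty$. Then (\ref{eq:main}) is true if and only if
\[
 q\ge\frac{2b}{b-2}.
\]

Indeed, $\theta=1/2$ and $[h]\approx\|\Gamma(D)h_1\|_{L^2}+\|h_2\|_{L^2}$. So (\ref{eq:scale}) is equivalent to $\|h\|_{L^q}^2\lesssim\|h\|_{L^2}\|\Gamma(D)h\|_{L^2}$ for scalar $h$ with spectrum in the annulus. Let $h^t$ be the dyadic piece of $h$ with $|\Gamma(\xi)|\approx t$. For $q\ge2b/(b-2)$, Strichartz's restriction theorem \cite{Str}, applied to translates of the cone, gives
\[
 \|h^t\|_{L^q}\lesssim t^{1/2}\|h^t\|_{L^2}\lesssim\min\{t^{1/2}\|h\|_{L^2},\,t^{-1/2}\|\Gamma(D)h\|_{L^2}\},
\]
and we sum over $t$. Conversely, let $\hat h$ be a bump function on a box of size $1\times t^{1/2}\times\cdots\times t^{1/2}\times t$ tangent to the cone. The inequality implies $t^{(b/2)(1/2-1/q)}\lesssim t^{1/2}$ as $t\to0$, that is, $q\ge2b/(b-2)$.
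\end{Example}

\subsection{Proof of Theorem~\ref{thm:Sobolev}}

(i)\,\, Let $a_i=l_1\cdots l_N/l_i$, $b=N-1$ and $f=(D_i^{l_i}u)_{1\le i\le N}$. Then
\[
 D_N^{l_N}f_i-D_i^{l_i}f_N=0,\qquad1\le i<N,
\]
and this system is homogeneous with respect to $\delta_t$. If $\xi\ne0$ and $\tau^{l_N}h_i=\xi_i^{l_i}h_N$ for all $\tau$ and all $i<N$, then $h=0$. So the system is $b$-cocanceling. Moreover, $D^\kappa u=\sum_j\Psi(D)P_jf$ pointwise, where
\[
 \Psi_i(\zeta)=\zeta^\kappa\zeta_i^{l_i}\Big/\sum_{n=1}^N\zeta_n^{2l_n}.
\]
By the hypotheses, $\Psi$ has degree $-\gamma-\beta$ and $\gamma>0$. Hence Proposition~\ref{prop:cancel} applies.

(ii)\,\, We first note some reductions. Testing the inequality on dilates, and on functions $v(z')\eta(tz_i)$ with $t\to0$, shows that (\ref{eq:homo}) is necessary with $\alpha=l$. The second test also shows that the inequality remains true when an index with $p_i=q_i$ is deleted. Conversely, the inequality on $\bbR^c$ implies the one on $\bbR^N$, by taking norms in $z_{c+1},\ldots,z_N$. So we may assume that $c=N$.

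\textit{Sufficiency}. Let $p_N=1$. If $J\ne\{N\}$, we apply (i). If $J=\{N\}$, then $l=1$ and $q_N=\infty$, and the inequality follows from the fundamental theorem of calculus and Minkowski's inequality.

Now let $p_N>1$ and suppose that (\ref{eq:trace}) holds. Then $l<N$ and $|u|\lesssim I_l(|\nabla^lu|)$. We conclude by Proposition~\ref{prop:CS}(ii).

\textit{Necessity}. Assume that the inequality is true, $p_N>1$ and (\ref{eq:trace}) fails. Let $n$ be the largest index with $q_n<p_N$. If there is none, set $n=0$, $q_0=1$ and $e_0=0$. Then $n<N$, and for every $i>n$ we have $p_i=q_i$ or $q_i=\infty$. After deleting indices, we may assume that $q_i=\infty$ for all $i>n$.

Let $\eta\ge0$ be a smooth function supported in the unit ball with $\eta(0)=1$, and set
\[
 u(z)=\sum_{j=1}^M2^{j\sum_{i=1}^N1/q_i}\,\eta\big(2^j(z-2je_n)\big).
\]
Restricting $u$ to $z_{n+1}=\ldots=z_N=0$, we see that $\|u\|_{L^{\vec q}}\gtrsim M^{1/q_n}$. On the other hand, since $p_N<\infty$,
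\[
 \|\nabla^lu\|_{L^{\vec p}}\lesssim\Big\|\sum_{j=1}^M2^{j/p_N}\chi_{\{|z_N|\le2^{-j}\}}\Big\|_{L^{p_N}}\lesssim M^{1/p_N}.
\]
Letting $M\to\infty$, we get $q_n\ge p_N$. This contradiction finishes the proof.

\end{document}
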